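\documentclass[a4paper,12pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\VConv}{\mathrm{VConv}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
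\newtheorem{definition}[theorem]{Definition}

\title{On the non-existence of integral representations for valuations on convex bodies and convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that McMullen's integral representation of continuous, translation invariant valuations, and its functional version by Colesanti, Ludwig, and Mussnig, have no counterpart in any intermediate degree. No measure-valued valuation, on any parameter space, can take over the role of the surface area measure. This remains true under every compact symmetry group whose orbits have codimension at least two. The obstruction is a complemented copy of $\ell^1$. In addition, non-zero valuations are constructed that are invariant under the addition of a smooth convex body.
\end{abstract}

\section{Introduction}

Let $n\geq 2$, and let $\K^{n+1}$ be the space of convex bodies in $\R^{n+1}$ with the Hausdorff metric. A map $Y:\K^{n+1}\to\R$ is a \emph{valuation} if
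\[Y(K\cup L)+Y(K\cap L)=Y(K)+Y(L)\]
whenever $K\cup L$ is convex. We write $\Val_k(\R^{n+1})$ for the space of continuous, translation invariant valuations that are homogeneous of degree $k$. It is a Banach space under the supremum norm on the bodies contained in the unit ball.

Valuations on the space $\Conv(\R^n,\R)$ of finite convex functions are defined in the same way, with pointwise maxima and minima in place of unions and intersections. We write $\VConv_k(\R^n)$ for those that are continuous under locally uniform convergence, homogeneous of degree $k$, and invariant under the addition of affine functions. The Fenchel--Legendre transform identifies them with the continuous, epi-translation invariant valuations on super coercive convex functions that are epi-homogeneous of degree $k$. All of our results on functions can be read in either setting.\\

Both $\Val_0(\R^{n+1})$ and $\Val_{n+1}(\R^{n+1})$ are one-dimensional. In degree $n$, the two theories have a complete description in terms of the surface area measure $S_n$ and the Monge--Amp\`ere measure $\MA$.

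\begin{theorem}[McMullen \cite{McM80}]\label{thm:McM}
The elements of $\Val_n(\R^{n+1})$ are precisely the maps $K\mapsto\int_{\sph^n}\eta\,dS_n(K)$ with $\eta\in C(\sph^n)$.
\end{theorem}

\begin{theorem}[Colesanti, Ludwig, and Mussnig \cite{CLM20}]\label{thm:CLM}
The elements of $\VConv_n(\R^{n})$ are precisely the maps $v\mapsto\int_{\R^n}\eta\,d\MA(v)$ with $\eta\in C_c(\R^n)$.
\end{theorem}

Knoerr and Ulivelli \cite{KU} showed how the second theorem follows from the first. For the \emph{intermediate degrees} $1\leq k\leq n-1$, the classical substitutes for these results are approximation theorems. They are due to Goodey and Weil \cite{GW} and to Knoerr and Ulivelli \cite{KU} in degree one, and to Alesker \cite{Ale01} and Knoerr \cite{KnoPWS} in all degrees. Exact representations are known for smooth valuations and in the presence of large symmetry groups. The main example of the second kind is the Hadwiger theorem on convex functions.

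\begin{theorem}[Colesanti, Ludwig, and Mussnig \cite{CLM24,CLM22}]\label{thm:Hadwiger}
Let $1\leq k\leq n-1$. The $\mathrm{SO}(n)$-invariant elements of $\VConv_k(\R^n)$ are precisely the maps
\[v\mapsto\int_{\R^n}\alpha(|x|)\,d\MA\big(v[k],|\cdot|[n-k];x\big),\qquad \alpha\in C_c([0,\infty)).\]
\end{theorem}

Here $\MA$ also denotes the mixed Monge--Amp\`ere measure, and $[k]$ means that an argument is repeated $k$ times. There is a parallel theorem for the $\mathrm{SO}(n)$-invariant elements of $\Val_k(\R^{n+1})$, see \cite{KnoZonal,BHO}.\\

In each of these theorems a single measure-valued valuation produces all valuations of the given class. It is natural to look for such an object in the intermediate degrees. Area measures, mixed area measures, Hessian measures, the normal cycle, and flag measures \cite{HHW,GHHRW} are all candidates. Our main result is that no such object exists.

To treat bodies and functions together, let $M$ be $\sph^n$ or $\R^n$. We let $\Conv(\sph^n)$ be the cone of support functions, which we identify with $\K^{n+1}$, and $\Conv(\R^n)\coloneqq\Conv(\R^n,\R)$. Accordingly, we put $\V_k(\sph^n)\coloneqq\Val_k(\R^{n+1})$ and $\V_k(\R^n)\coloneqq\VConv_k(\R^n)$. These spaces carry the topology of uniform convergence on compact sets. If $G$ is a compact group of orthogonal transformations of $M$, then $\V_k(M)^G$ is the subspace of $G$-invariant valuations.

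\begin{definition}\label{def:kernel}
Let $X$ be a locally compact, $\sigma$-compact Hausdorff space. A \emph{kernel of degree $k$} assigns to every $v\in\Conv(M)$ a signed Radon measure $\Phi(v)$ on $X$ such that $v\mapsto\int_X\eta\,d\Phi(v)$ belongs to $\V_k(M)$ for all $\eta\in C_c(X)$.

A valuation $Z$ is \emph{represented by $\Phi$} if
\[Z(v)=\int_X\eta\,d\Phi(v)\quad\text{for all }v\in\Conv(M),\]
where $\eta$ is a Borel function that vanishes outside a compact set and, for some $p>1$, the map $v\mapsto\int_X|\eta|^p\,d|\Phi(v)|$ is bounded on compact subsets of $\Conv(M)$.
\end{definition}

No locality, positivity, or equivariance is required of $\Phi$, and $X$ need not have finite dimension. The density $\eta$ may be discontinuous and singular. Every bounded $\eta$ with compact support is admissible, see Lemma \ref{lem:bounded}. By taking disjoint unions of parameter spaces, the definition also covers finite sums of integrals drawn from any countable list of kernels.

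\begin{theorem}\label{thm:main}
Let $1\leq k\leq n-1$, and let $G$ be a compact group of orthogonal transformations all of whose orbits in $M$ have codimension at least two. For every kernel $\Phi$ of degree $k$, there is a valuation in $\V_k(M)^G$ that is not represented by $\Phi$. If $M=\sph^n$, the valuations that are represented by $\Phi$ form a meagre subset of $\V_k(M)^G$.
\end{theorem}

The trivial group satisfies the hypothesis. This settles the question for every degree.

\begin{corollary}\label{cor:degrees}
There is a kernel representing all of $\Val_k(\R^{n+1})$ if and only if $k\in\{0,n,n+1\}$. There is a kernel representing all of $\VConv_k(\R^n)$ if and only if $k\in\{0,n\}$.
\end{corollary}

None of the restrictions in Theorem \ref{thm:main} can be dropped. It fails for $k=n$ by Theorems \ref{thm:McM} and \ref{thm:CLM}, for orbits of codimension one by Theorem \ref{thm:Hadwiger}, and for $p=1$ by a soft argument given in Section \ref{sec:main}. On $\R^n$ the hypothesis only says that $G$ is not transitive on the unit sphere. Thus the Hadwiger theorem on convex functions has no analogue for any such group, for instance for $\mathrm{SO}(m)\times\mathrm{SO}(n-m)$.

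We deduce Theorem \ref{thm:main} from the following property of the spaces of valuations.

\begin{theorem}\label{thm:ell1}
Let $k$ and $G$ be as in Theorem \ref{thm:main}. There are continuous linear maps $\iota:\ell^1\to\V_k(M)^G$ and $P:\V_k(M)^G\to\ell^1$ with $P\circ\iota=\mathrm{id}$.
\end{theorem}

In particular, every separable Banach space is a quotient of $\Val_k(\R^{n+1})$ for $1\leq k\leq n-1$. We will also see that $\Val_1(\R^{n+1})$ and $\Val_n(\R^{n+1})$ are not isomorphic as Banach spaces, although Alesker's Fourier transform \cite{Ale11} identifies their subspaces of smooth valuations.\\

One might suspect that Theorem \ref{thm:main} is caused by very irregular valuations. In high codimension, however, bounded densities do not even suffice for the projection functions $K\mapsto\vol_k(K|F)$, where $F$ is a $k$-dimensional subspace. For hyperplanes, Cauchy's formula represents them by the surface area measure. Extensions to other dimensions by means of flag measures were obtained by Goodey, Hinderer, Hug, Rataj, and Weil \cite{GHHRW}.

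\begin{theorem}\label{thm:projection}
Let $k\geq1$ and $n+1-k\geq5$, and let $\Phi$ be a kernel of degree $k$ on $\K^{n+1}$. The subspaces $F$ for which $K\mapsto\vol_k(K|F)$ is represented by $\Phi$ with a bounded density form a meagre subset of the Grassmannian.
\end{theorem}

Our last result concerns a second difference between degree $n$ and the intermediate degrees. A convex body is \emph{smooth} if it has a unique outer unit normal at every boundary point. Suppose that a homogeneous valuation satisfies $Y(K+C)=Y(K)$ for a smooth body $C$ and all $K$. If $Y$ has degree $n$ and its density is a difference of support functions, then $Y=0$. This follows from Schneider's theorem on equality in the Aleksandrov--Fenchel inequality \cite[Theorem 7.6.8]{Sch}; the equality cases for arbitrary bodies were recently determined in \cite{AF}. If $Y$ is a smooth valuation of degree $k>(n+1)/2$ and $C$ is of class $C^\infty_+$, then $Y=0$ by the hard Lefschetz theorem of Bernig, Kotrbat\'y, and Wannerer \cite{BKW}. For continuous valuations and smooth bodies, this rigidity fails in every intermediate degree.

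\begin{theorem}\label{thm:periodic}
Let $1\leq k\leq n-1$.
\begin{enumerate}
\item There are a strictly convex function $w\in C^\infty(\R^n)$ and a non-zero, non-negative $Z\in\VConv_k(\R^n)$ such that $Z(v+w)=Z(v)$ for all $v\in\Conv(\R^n,\R)$.
\item There are a smooth body $C\in\K^{n+1}$ and a non-zero, non-negative $Y\in\Val_k(\R^{n+1})$ such that $Y(K+C)=Y(K)$ for all $K\in\K^{n+1}$.
\end{enumerate}
\end{theorem}

These results are obstructions, and they do not give a positive description of the continuous valuations of intermediate degree. They do not exclude formulas in which the kernel is chosen depending on the valuation. We also do not decide whether Theorem \ref{thm:projection} holds in codimensions $2$, $3$, and $4$.

The idea behind Theorems \ref{thm:main} and \ref{thm:ell1} is that a single ridge of a convex function can absorb infinitely many perturbations with arbitrary signs, each of which is detected by a valuation of bounded norm. By a theorem of Orlicz \cite{Orl}, a measure-valued valuation must almost annihilate most of these perturbations. Banach space invariants have been used in a similar spirit to separate spaces of differentiable functions from spaces of continuous functions, see Kislyakov \cite{Kis}. The perturbations in the proof of Theorem \ref{thm:projection} are of the type used by Bronshtein \cite{Bro} to bound the entropy of convex bodies from below. The construction for Theorem \ref{thm:periodic} is modelled on the classical Riesz products.\\

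The paper is organized as follows. Section \ref{sec:prelim} collects the facts on mixed measures, polarization, and kernels that we need. In Section \ref{sec:construction}, we construct the perturbations and the valuations that detect them, and we prove Theorem \ref{thm:ell1}. Theorems \ref{thm:main}, \ref{thm:projection}, and \ref{thm:periodic} are proved in Sections \ref{sec:main}, \ref{sec:projection}, and \ref{sec:periodic}.

\section{Preliminaries}\label{sec:prelim}

Our reference for convex bodies is \cite{Sch}. We write $B_R$ for the closed ball of radius $R$ about the origin in $\R^n$. The letters $c$ and $C$ in estimates denote positive constants that may change from line to line.

\subsection{Convex bodies and convex functions}

A subset of $\Conv(M)$ is relatively compact if and only if it is uniformly bounded on compact subsets of $M$. For $f\in C^2(M)$, we define the field of symmetric bilinear forms
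\[D^2f\coloneqq\begin{cases}\nabla^2f& \text{if }M=\R^n,\\ \nabla^2f+f\,\Id&\text{if }M=\sph^n,\end{cases}\]
where $\nabla^2$ is the Riemannian Hessian and $\Id$ is the metric. Then $f\in\Conv(M)$ if and only if $D^2f\geq0$. We put $q(x)\coloneqq|x|^2/2$ on $\R^n$ and $q\coloneqq1$ on $\sph^n$. In both cases $D^2q=\Id$, and $q$ is invariant under orthogonal transformations.

For $v_1,\dots,v_n\in\Conv(M)$, let $\MM(v_1,\dots,v_n)$ be the mixed area measure if $M=\sph^n$ and the mixed Monge--Amp\`ere measure if $M=\R^n$. We use the following standard facts, see \cite[Chapter 5]{Sch} and \cite{Ale19,CLM22}.
\begin{itemize}
\item $\MM$ is a non-negative Radon measure. It is symmetric, additive, and positively homogeneous in its arguments, jointly weakly continuous, and equivariant under orthogonal transformations.
\item For functions of class $C^2$, it has the density $\DD(D^2v_1,\dots,D^2v_n)$, where $\DD$ is the mixed discriminant.
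\item For $\zeta\in C_c(M)$ and $g_1,\dots,g_{n-k}\in\Conv(M)$, the map $v\mapsto\int_M\zeta\,d\MM(v[k],g_1,\dots,g_{n-k})$ belongs to $\V_k(M)$.
\end{itemize}

Let $k\geq1$. For every $Z\in\V_k(M)$ there is a unique symmetric map $\bar Z:\Conv(M)^k\to\R$ that is additive and positively homogeneous in each argument and satisfies $\bar Z(v[k])=Z(v)$. This is due to McMullen \cite{McM77} for bodies and to Colesanti, Ludwig, and Mussnig \cite{CLM20} for functions, see also \cite{KnoSupport}. It is given by
\begin{equation}\label{eq:polarization}
\bar Z(v_1,\dots,v_k)=\frac1{k!}\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}Z\Big(\sum_{i\in I}v_i\Big).
\end{equation}
We extend $\bar Z$ linearly to differences of elements of $\Conv(M)$. The following consequence of \eqref{eq:polarization} will be used repeatedly.

\begin{lemma}\label{lem:combination}
Let $v_2,\dots,v_k\in\Conv(M)$, and let $\B\subset\Conv(M)$ be compact. There is a compact set $\B'\subset\Conv(M)$ with the following property. For every $f\in\B-\B$, the number $\bar Z(f,v_2,\dots,v_k)$ is a linear combination of at most $2^{k+1}$ values of $Z$ on $\B'$. The coefficients lie in $[-1,1]$, and neither they nor the points of evaluation depend on $Z$.
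\end{lemma}
\begin{proof}
Write $f=u-u'$ with $u,u'\in\B$ and apply \eqref{eq:polarization} with $v_1=u$ and $v_1=u'$. We may take for $\B'$ the set of all sums $v+\sum_{i\in I}v_i$ with $v\in\B\cup\{0\}$ and $I\subset\{2,\dots,k\}$.
\end{proof}

\subsection{Kernels}

Let $\Phi$ be a kernel of degree $k\geq1$ on $X$. We define the measure $\bar\Phi(v_1,\dots,v_k)$ by \eqref{eq:polarization} with $\Phi$ in place of $Z$. Integrating against $C_c(X)$ shows that $\bar\Phi$ is additive and positively homogeneous in each argument. It therefore extends linearly to differences, and Lemma \ref{lem:combination} holds for $\bar\Phi$ with the same linear combinations. If $Z$ is represented by $\Phi$ with density $\eta$, it follows that
\begin{equation}\label{eq:representedPolarization}
\bar Z(f,v_2,\dots,v_k)=\int_X\eta\,d\bar\Phi(f,v_2,\dots,v_k).
\end{equation}

\begin{lemma}\label{lem:bounded}
If $A\subset X$ and $\B\subset\Conv(M)$ are compact, then $\sup_{v\in\B}|\Phi(v)|(A)<\infty$.
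\end{lemma}
\begin{proof}
Let $U\supset A$ be open and relatively compact. The measure $\Phi(v)$ defines a functional of norm $|\Phi(v)|(U)$ on $C_0(U)\subset C_c(X)$. For fixed $\eta\in C_0(U)$, the map $v\mapsto\int\eta\,d\Phi(v)$ is continuous and hence bounded on $\B$. The claim follows from the uniform boundedness principle.
\end{proof}

We say that a family of functions $(f_j)_j$ is \emph{absorbed by} a set $\B\subset\Conv(M)$ if every finite sum $\sum_ja_jf_j$ with $|a_j|\leq1$ belongs to $\B-\B$. The next lemma is Orlicz's theorem \cite{Orl} in our setting.

\begin{lemma}\label{lem:Orlicz}
Let $A\subset X$ and $\B\subset\Conv(M)$ be compact, and let $v_2,\dots,v_k\in\Conv(M)$. There is a constant $C$ such that every family $(f_j)_j$ absorbed by $\B$ satisfies
\[\sum_j|\mu_j|(A)^2\leq C,\qquad\text{where }\mu_j\coloneqq\bar\Phi(f_j,v_2,\dots,v_k).\]
\end{lemma}
\begin{proof}
We may assume that the family is finite. By Lemmas \ref{lem:combination} and \ref{lem:bounded}, there is a constant $C_0$, independent of the family, with $|\sum_j\epsilon_j\mu_j|(A)\leq C_0$ for all signs $\epsilon_j$. Write $\mu_j=\rho_j\nu$ on $A$ with $\nu=\sum_j|\mu_j|$. Minkowski's integral inequality and Khintchine's inequality for independent random signs give
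\[\Big(\sum_j\Big(\int_A|\rho_j|\,d\nu\Big)^2\Big)^{1/2}\leq\int_A\Big(\sum_j\rho_j^2\Big)^{1/2}d\nu\leq\sqrt3\ \mathbb{E}\int_A\Big|\sum_j\epsilon_j\rho_j\Big|\,d\nu\leq\sqrt3\,C_0.\qedhere\]
\end{proof}

\section{From valuations to summable sequences}\label{sec:construction}

In this section, $1\leq k\leq n-1$ and all orbits of $G$ in $M$ have codimension at least two. Our aim is the following biorthogonal system.

\begin{proposition}\label{prop:system}
There are functions $f_j\in C_c^\infty(M)$ and valuations $Z_j\in\V_k(M)^G$, $j\in\mathbb{N}$, with the following properties:
\begin{enumerate}
\item The family $(f_j)_j$ is absorbed by a compact subset of $\Conv(M)$.
\item The valuations $Z_j$ are uniformly bounded on every compact subset of $\Conv(M)$.
\item $\bar Z_j(f_i,q[k-1])=\delta_{ij}$ for all $i,j$.
\end{enumerate}
\end{proposition}

By the principal orbit theorem \cite[Chapter IV]{Bre}, an open and dense part of $M/G$ is a smooth manifold, over which the quotient map is a submersion. By assumption, its dimension is at least two. We pull back two local coordinates and multiply them by a cut-off function. This gives $G$-invariant functions $z,t,\chi\in C_c^\infty(M)$ and a point $x_0\in M$ such that
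\[z(x_0)=t(x_0)=0,\qquad 0\leq\chi\leq1,\qquad\chi=1\text{ near }x_0,\qquad dz\wedge dt\neq0\text{ on }\supp\chi.\]
We write $dz^2$, $dz\,dt$, and $dt^2$ for the symmetric products of the differentials. For a smooth function $\theta$ on $\R^2$, the chain rule gives
\begin{equation}\label{eq:chain}
D^2[\theta(z,t)]=\theta_{11}\,dz^2+2\theta_{12}\,dz\,dt+\theta_{22}\,dt^2+R,\qquad|R|\leq C\big(|\theta|+|\theta_1|+|\theta_2|\big),
\end{equation}
where subscripts denote partial derivatives, evaluated at $(z,t)$. All constants and $O$-terms below are uniform on $M$ and independent of the indices $j$ and $J$.

\subsection{Perturbations absorbed by a single ridge}

Fix a non-zero $b\in C_c^\infty\big((-1,1)\times(1,2)\big)$ and set
\[f_j\coloneqq4^{-j}\chi\,b(4^jz,2^jt),\qquad\zeta_j\coloneqq\chi\,b_{11}(4^jz,2^jt).\]
Both functions are $G$-invariant and supported in
\[U_j\coloneqq\supp\chi\cap\{|z|<4^{-j},\ 2^{-j}<t<2^{1-j}\}.\]
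The sets $U_j$ are pairwise disjoint. The function $4^{-j}b(4^jz,2^jt)$ and its gradient are bounded uniformly in $j$. Hence \eqref{eq:chain} and the product rule show that
\begin{equation}\label{eq:Hessf}
D^2f_j=4^j\zeta_j\,dz^2+2^{j+1}\chi\,b_{12}(4^jz,2^jt)\,dz\,dt+O(1).
\end{equation}
Since $\pm2^{j+1}dz\,dt\leq4^jdz^2+dt^2$, we obtain
\begin{equation}\label{eq:Hessfbound}
\pm D^2f_j\leq C\,(4^jdz^2+\Id).
\end{equation}

\begin{lemma}\label{lem:absorbed}
The family $(f_j)_j$ is absorbed by a compact subset of $\Conv(M)$.
\end{lemma}
\begin{proof}
Fix $J\in\mathbb{N}$ and let
\[\rho\coloneqq\sqrt{z^2+t^4+16^{-J}}.\]
As a function of $(z,t)$, this is the Euclidean norm of the vector $\xi=(z,t^2,4^{-J})$. Its Hessian in these variables is
\[\frac{|\xi|^2|d\xi|^2-(\xi\cdot d\xi)^2}{\rho^3}+\frac{2t^2}{\rho}\,dt^2,\qquad d\xi=(dz,2t\,dt,0).\]
By Lagrange's identity, this form is bounded from below by
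\[\frac{(t^2\,dz-2zt\,dt)^2}{\rho^3}\geq\frac{t^4}{2\rho^3}\,dz^2-\frac{4z^2t^2}{\rho^3}\,dt^2\geq\frac{t^4}{2\rho^3}\,dz^2-4\,dt^2,\]
where we used $z^2\leq\rho^2$ and $t^2\leq\rho$. The function $\rho$ and its first derivatives in $z$ and $t$ are bounded on $M$ uniformly in $J$. Thus \eqref{eq:chain} gives
\[D^2\rho\geq\frac{t^4}{2\rho^3}\,dz^2-C\,\Id\quad\text{on }M.\]
On $U_j$ with $j\leq J$ we have $t^4\geq16^{-j}$ and $\rho\leq5\cdot4^{-j}$, so the coefficient of $dz^2$ is at least $4^j/250$.

We now combine this with \eqref{eq:Hessfbound} and the disjointness of the sets $U_j$. There are constants $C_1,C_2$, independent of $J$, such that $u_J\coloneqq C_1\rho+C_2q$ satisfies
\[D^2\Big(u_J+\sum_{j\leq J}a_jf_j\Big)\geq0\quad\text{whenever }|a_j|\leq1.\]
All functions $u_J+\sum_{j\leq J}a_jf_j$, including $u_J$ itself, therefore belong to $\Conv(M)$. They are uniformly bounded on compact subsets of $M$, so their closure is a compact set that absorbs $(f_j)_j$.
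\end{proof}

\subsection{Valuations that detect the perturbations}

Fix a smooth convex function $\gamma:\R\to\R$ with bounded first and second derivatives and $\gamma''=1$ on $[1,2]$. Set
\[g_j\coloneqq2^{-j}\gamma(2^jt)+C_3q.\]
The function $2^{-j}\gamma(2^jt)$ and its derivative in $t$ are bounded on $M$ uniformly in $j$. By \eqref{eq:chain}, we can choose $C_3$ such that $g_j\in\Conv(M)$ for all $j$. These functions form a relatively compact family, and
\begin{equation}\label{eq:Hessg}
D^2g_j=2^jdt^2+O(1)\quad\text{on }U_j.
\end{equation}
Since $k\leq n-1$, we may define
\[W_j(v)\coloneqq\int_M\zeta_j\,d\MM\big(v[k],g_j,q[n-k-1]\big).\]
This is an element of $\V_k(M)^G$, because $\zeta_j$, $g_j$, and $q$ are $G$-invariant.

\begin{lemma}\label{lem:detect}
The valuations $W_j$ are uniformly bounded on compact subsets of $\Conv(M)$. Moreover, $\bar W_j(f_i,q[k-1])=0$ for $i\neq j$, and $\bar W_j(f_j,q[k-1])\geq c$ for all sufficiently large $j$.
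\end{lemma}
\begin{proof}
We have $|\zeta_j|\leq C\chi$. The map $(v,g)\mapsto\int\chi\,d\MM(v[k],g,q[n-k-1])$ is continuous, and the $g_j$ lie in a compact set. This proves the first claim.

By uniqueness of the polarization,
\[\bar W_j(f_i,q[k-1])=\int_M\zeta_j\,\DD\big(D^2f_i,D^2g_j,\Id[n-2]\big)\,d\vol.\]
For $i\neq j$ the integrand vanishes, as $U_i\cap U_j=\emptyset$. For $i=j$, we have $D^2f_j=4^j\zeta_j\,dz^2+O(2^j)$ by \eqref{eq:Hessf}. Together with \eqref{eq:Hessg}, this gives
\[\DD\big(D^2f_j,D^2g_j,\Id[n-2]\big)=8^j\zeta_j\,\frac{|dz\wedge dt|^2}{n(n-1)}+O(4^j)\quad\text{on }U_j.\]
The factor $|dz\wedge dt|^2$ is bounded away from zero on $\supp\chi$. Consequently,
\[\bar W_j(f_j,q[k-1])\geq c\,8^j\int_M\zeta_j^2\,d\vol-C\,4^j\vol(U_j).\]
The compact set $\supp\chi$ is covered by finitely many relatively compact charts that have $z$ and $t$ as their first two coordinates. Hence $\vol(U_j)\leq C8^{-j}$. Integrating over a box around $x_0$ in such a chart, on which $\chi=1$, we find for large $j$ that
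\[\int_M\zeta_j^2\,d\vol\geq c\,8^{-j}\int_{\R^2}b_{11}^2.\]
The last integral is positive, because $b$ is non-zero and compactly supported. Thus $\bar W_j(f_j,q[k-1])\geq c-C2^{-j}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:system}]
Discard finitely many indices, put $Z_j\coloneqq W_j/\bar W_j(f_j,q[k-1])$, and apply Lemmas \ref{lem:absorbed} and \ref{lem:detect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell1}]
With the notation of Proposition \ref{prop:system}, we set
\begin{equation}\label{eq:maps}
\iota(a)\coloneqq\sum_ja_jZ_j,\qquad P(Z)\coloneqq\big(\bar Z(f_j,q[k-1])\big)_j.
\end{equation}
By property 2, the series converges uniformly on compact sets for $a\in\ell^1$. As $\Conv(M)$ is metrizable, its sum is continuous. Thus $\iota$ is a continuous linear map into $\V_k(M)^G$.

Given $Z$, let $\epsilon_j$ be the sign of $P(Z)_j$. By property 1 and Lemma \ref{lem:combination}, there is a compact set $\B'$, independent of $Z$ and $J$, such that
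\[\sum_{j\leq J}|P(Z)_j|=\bar Z\Big(\sum_{j\leq J}\epsilon_jf_j,q[k-1]\Big)\leq2^{k+1}\sup_{\B'}|Z|.\]
Hence $P$ maps continuously into $\ell^1$. Finally, $P\circ\iota=\mathrm{id}$ by property 3.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We keep the notation of Proposition \ref{prop:system} and \eqref{eq:maps}. Choose compact sets $X_1\subset X_2\subset\cdots$ such that every compact subset of $X$ is contained in one of them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu_j\coloneqq\bar\Phi(f_j,q[k-1])$. By Lemma \ref{lem:Orlicz},
\begin{equation}\label{eq:small}
\lim_{j\to\infty}|\mu_j|(X_m)=0\quad\text{for every }m.
\end{equation}
For $m,l\in\mathbb{N}$, consider the closed set
\[S_{m,l}\coloneqq\big\{a\in\ell^1:\ |a_j|\leq l\,|\mu_j|(X_m)^{1/l}\text{ for all }j\big\}.\]
Let $e_j$ be the unit vectors of $\ell^1$. By \eqref{eq:small}, for every $a\in\ell^1$ and $\varepsilon>0$ we have
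\begin{equation}\label{eq:escape}
a+\varepsilon e_j\notin S_{m,l}\quad\text{for all sufficiently large }j.
\end{equation}
In particular, $S_{m,l}$ is nowhere dense.

Suppose that $Z\in\V_k(M)^G$ is represented by $\Phi$, with a density $\eta$ that vanishes outside $X_m$ and an exponent $p>1$. By Lemma \ref{lem:combination}, $|\mu_j|$ is dominated by a sum of at most $2^{k+1}$ measures $|\Phi(v)|$, with $v$ in a fixed compact set. Hence $\sup_j\int|\eta|^p\,d|\mu_j|<\infty$. Now \eqref{eq:representedPolarization} and H\"older's inequality give
\[|P(Z)_j|=\Big|\int_{X_m}\eta\,d\mu_j\Big|\leq C\,|\mu_j|(X_m)^{1-1/p}.\]
Since the sequence $|\mu_j|(X_m)$ is bounded, this shows that $P(Z)\in S_{m,l}$ for large $l$.

By Baire's theorem, some $a\in\ell^1$ lies in none of the sets $S_{m,l}$. Then $\iota(a)\in\V_k(M)^G$ is not represented by $\Phi$, because $P(\iota(a))=a$.

If $M=\sph^n$, then $\V_k(M)^G$ is a Banach space, and the represented valuations are contained in the union of the closed sets $P^{-1}(S_{m,l})$. The $Z_j$ are bounded in norm, and $P(Z+\varepsilon Z_j)=P(Z)+\varepsilon e_j$. By \eqref{eq:escape}, these closed sets are nowhere dense.
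\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
The intermediate degrees are excluded by Theorem \ref{thm:main} for the trivial group. Degree $n$ is covered by Theorems \ref{thm:McM} and \ref{thm:CLM}. In the remaining degrees the spaces are one-dimensional, and we may take for $X$ a point.
\end{proof}

\begin{corollary}\label{cor:nonisomorphic}
For $1\leq k\leq n-1$, the Banach space $\Val_k(\R^{n+1})$ is not a quotient of $C(X)$ for any compact Hausdorff space $X$. In particular, it is not isomorphic to $\Val_n(\R^{n+1})$.
\end{corollary}
\begin{proof}
Let $T:C(X)\to\Val_k(\R^{n+1})$ be bounded and linear. For every body $K$, the Riesz representation theorem gives a measure $\Phi(K)$ with $(T\eta)(K)=\int\eta\,d\Phi(K)$. This is a kernel that represents the range of $T$. By Theorem \ref{thm:main}, $T$ is not surjective. On the other hand, $\Val_n(\R^{n+1})$ is a quotient of $C(\sph^n)$ by Theorem \ref{thm:McM}.
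\end{proof}

We close this section by explaining why $p=1$ is excluded in Definition \ref{def:kernel}. The space $\Val_k(\R^{n+1})$ is separable, so its unit ball contains a dense sequence $(Y_m)_m$. Every element can then be written as $\sum_ma_mY_m$ with $a\in\ell^1$. It is the integral of the function $\eta(1/m)=2^ma_m$ against the kernel $\Phi(K)=\sum_m2^{-m}Y_m(K)\,\delta_{1/m}$ on $[0,1]$, and $\int|\eta|\,d|\Phi(K)|$ is locally bounded. Such a formula exists in every separable Banach space and carries no geometric information.

\section{Proof of Theorem \ref{thm:projection}}\label{sec:projection}

Put $d\coloneqq n+1-k$ and $Y_F(K)\coloneqq\vol_k(K|F)$, and let the sets $X_m$ be as in Section \ref{sec:main}. The proof uses many perturbations of the same size in place of the sequence from Section \ref{sec:construction}.

\begin{proof}[Proof of Theorem \ref{thm:projection}]
Let $R_m$ be the set of subspaces $F$ for which $Y_F$ is represented by a density that is bounded by $m$ and vanishes outside $X_m$. It suffices to show that $R_m$ is nowhere dense. Assume that its closure contains a neighborhood of some $F_0$.

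Choose an orthonormal basis $u_0,w_2,\dots,w_k$ of $F_0$. Let $I_i$ be the segment $[0,w_i]$, and let $E\coloneqq\{w_2,\dots,w_k\}^\perp$. The unit sphere $\Sigma$ of $E$ has dimension $d$. For $u\in\Sigma$, let $F_u$ be the span of $u,w_2,\dots,w_k$. Then $F_u\in\overline{R_m}$ for all $u$ in a cap $\Sigma_0\subset\Sigma$ around $u_0$.

Every $f\in C^\infty(\Sigma)$ is the difference of the support functions of two bodies in $E$, which we regard as bodies in $\R^{n+1}$. By \eqref{eq:representedPolarization},
\begin{equation}\label{eq:projbound}
|\bar Y_F(f,I_2,\dots,I_k)|\leq m\,|\bar\Phi(f,I_2,\dots,I_k)|(X_m)
\end{equation}
for $F\in R_m$. The left-hand side is continuous in $F$, so \eqref{eq:projbound} holds on $\overline{R_m}$. The polarization $\bar Y_F$ is the mixed volume in $F$ of the projections. A body $K\subset E$ projects in $F_u$ onto a segment of length $h_K(u)+h_K(-u)$ parallel to $u$. Hence
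\begin{equation}\label{eq:width}
\bar Y_{F_u}(f,I_2,\dots,I_k)=\frac{f(u)+f(-u)}{k!}.
\end{equation}

For small $r>0$, choose $N\geq c\,r^{-d}$ points $u_1,\dots,u_N\in\Sigma_0$ with mutual distances at least $2r$. Fix $\beta\in C_c^\infty((-1,1))$ with $\beta(0)=1$ and set
\[f_i(u)\coloneqq r^2\beta\big(|u-u_i|^2/r^2\big),\qquad u\in\Sigma.\]
These functions have disjoint supports, and their $C^2$ norms are bounded independently of $r$. There is thus a constant $C_4$, independent of $r$, such that $C_4+\sum_ia_if_i$ is the support function of a body in $E$ whenever $|a_i|\leq1$. These bodies lie in a fixed ball, so the family $(f_i)_i$ is absorbed by a compact set that does not depend on $r$.

Let $\mu_i\coloneqq\bar\Phi(f_i,I_2,\dots,I_k)$. Applying \eqref{eq:projbound} and \eqref{eq:width} with $u=u_i$, we obtain $r^2\leq k!\,m\,|\mu_i|(X_m)$. Lemma \ref{lem:Orlicz} now gives
\[c\,r^{4-d}\leq Nr^4\leq(k!\,m)^2\sum_{i=1}^N|\mu_i|(X_m)^2\leq C.\]
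Since $d\geq5$, this is false for small $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:periodic}}\label{sec:periodic}

Let $1\leq k\leq n-1$ and write the points of $\R^n$ as $(y,s)\in\R^k\times\R^{n-k}$. For a continuous function $\phi$ supported in $B_1$, put
\[Z_\phi(v)\coloneqq\int_{\R^{n-k}}\int_{\R^k}\phi(y,s)\,d\MA\big(v(\cdot,s);y\big)\,ds,\]
where $\MA$ is the Monge--Amp\`ere measure on $\R^k$. By Theorem \ref{thm:CLM} on the slices and the weak continuity of $\MA$, we have $Z_\phi\in\VConv_k(\R^n)$. The value $Z_\phi(v)$ only depends on the restriction of $v$ to $B_2$.

Let $\mathcal{L}$ be the compact set of convex $1$-Lipschitz functions that vanish at the origin, and set $\|Z_\phi\|\coloneqq\sup_{\mathcal{L}}|Z_\phi|$. On $B_2$, a convex function $v$ agrees with the supremum of its supporting affine functions at points of $B_2$. If $\Lambda(v)$ is the largest slope of these functions, it follows that
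\begin{equation}\label{eq:norm}
|Z_\phi(v)|\leq\Lambda(v)^k\|Z_\phi\|.
\end{equation}
The quantity $\Lambda(v)$ is bounded on compact subsets of $\Conv(\R^n,\R)$.

Fix a continuous, $1$-periodic function $A\geq0$ on $\R$ that has mean value $1$ and vanishes on $[0,\frac12]$. The next lemma shows that many holes can be cut into the support of $\phi$ at an arbitrarily small cost.

\begin{lemma}\label{lem:averaging}
Let $1\leq i\leq k$ and $\lambda>0$, and put $\phi^N(y,s)\coloneqq\phi(y,s)A(\lambda y_i-Ns_1)$. Then $\|Z_{\phi^N}-Z_\phi\|\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The function
\[H(v,s,\tau)\coloneqq\int_{\R^k}\phi(y,s)\big(A(\lambda y_i-\tau)-1\big)\,d\MA\big(v(\cdot,s);y\big)\]
is continuous on $\mathcal{L}\times\R^{n-k}\times(\R/\mathbb{Z})$ and has compact support, so it is uniformly continuous. Its mean value in $\tau$ is zero, and
\[Z_{\phi^N}(v)-Z_\phi(v)=\int_{\R^{n-k}}H(v,s,Ns_1)\,ds.\]
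Divide the $s_1$-axis into intervals of length $1/N$. On each interval, replace $s_1$ in the second argument of $H$ by the left endpoint. The resulting integral vanishes, and the error tends to zero uniformly in $v\in\mathcal{L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
We begin with functions. Let $\phi_0\geq0$ be continuous, non-zero, and supported in $B_1$. Then $\|Z_{\phi_0}\|>0$, as one sees by evaluating at $\sqrt{1+|x|^2}-1$. Choose a sequence $(i_j)_{j\geq1}$ that takes each of the values $1,\dots,k$ infinitely often. By Lemma \ref{lem:averaging}, we can choose numbers $N_j$ inductively such that
\[l_j(y,s)\coloneqq j\,y_{i_j}-N_js_1\qquad\text{and}\qquad\phi_j\coloneqq\phi_{j-1}\cdot A(l_j)\]
satisfy $\|Z_{\phi_j}-Z_{\phi_{j-1}}\|\leq2^{-j-1}\|Z_{\phi_0}\|$. By \eqref{eq:norm}, the valuations $Z_{\phi_j}$ converge uniformly on compact sets to some $Z\in\VConv_k(\R^n)$. It is non-negative, it satisfies $\|Z\|\geq\|Z_{\phi_0}\|/2>0$, and $Z(v)$ only depends on the restriction of $v$ to $B_2$.

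Let $\Gamma$ be a smooth convex function on $\R$ whose second derivative is non-zero, $1$-periodic, and supported in $[\frac18,\frac38]+\mathbb{Z}$. Choose $\varepsilon_j>0$ so small that
\[w_J\coloneqq|s|^2+\sum_{j\leq J}\varepsilon_j\Gamma(l_j)\]
converges locally uniformly with all derivatives as $J\to\infty$. The limit $w$ is smooth and convex.

We claim that $w$ is not affine on any non-degenerate segment. If $s$ varies along the segment, this is due to the term $|s|^2$. Otherwise some coordinate $y_i$ varies. For large $j$ with $i_j=i$, the function $l_j$ then runs through more than a full period, so $\Gamma(l_j)$ is not affine on the segment. Thus $w$ is strictly convex.

Let $j\geq J$. On $\supp\phi_j$, each of $l_1,\dots,l_J$ takes its values in $[\frac12,1]+\mathbb{Z}$. Hence $w_J(\cdot,s)$ is affine near every point of $\supp\phi_j(\cdot,s)$. The Monge--Amp\`ere measure is locally determined and invariant under the addition of affine functions, so
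\[Z_{\phi_j}(v+w_J)=Z_{\phi_j}(v)\quad\text{for all }v\in\Conv(\R^n,\R).\]
Letting first $j\to\infty$ and then $J\to\infty$, we obtain $Z(v+w)=Z(v)$. This proves the first statement.\\

We pass to bodies by the correspondence $K\mapsto h_K(\cdot,-1)$ used in \cite{KnoSupport,KU}. The map $Y(K)\coloneqq Z(h_K(\cdot,-1))$ belongs to $\Val_k(\R^{n+1})$ and is non-negative. Every $v\in\Conv(\R^n,\R)$ agrees on $B_2$ with $h_K(\cdot,-1)$ for the body
\[K=\mathrm{conv}\{(\xi,\ \xi\cdot x-v(x)):\ x\in B_2,\ \xi\in\partial v(x)\}.\]
Therefore $Y\neq0$, and there is a body $L_1$ with $h_{L_1}(\cdot,-1)=w$ on $B_2$.

Let $L_2$ be the convex hull of the unit ball of $\R^{n+1}$ and the point $(0,-\sqrt5)$. Its support function is linear on the closed cone $\Omega$ generated by $B_2\times\{-1\}$, and it equals the Euclidean norm outside $\Omega$. For $C\coloneqq L_1+L_2$ we have $h_C(\cdot,-1)=w+\sqrt5$ on $B_2$. Hence $Y(K+C)=Y(K)$ for all $K\in\K^{n+1}$.

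It remains to see that $C$ is smooth. As $C$ has interior points, it would otherwise have two linearly independent outer normals $u,u'$ at one boundary point. Then $h_C$ is linear on the cone spanned by $u$ and $u'$, and so are $h_{L_1}$ and $h_{L_2}$. This cone must be contained in $\Omega$, since the Euclidean norm is not linear on any two-dimensional cone. It therefore meets $B_2\times\{-1\}$ in a non-degenerate segment on which $w$ is affine. This contradicts the strict convexity of $w$.
\end{proof}

\end{document}
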